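\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{corollary}{Corollary}

\newcommand{\D}{\mathbb D}
\newcommand{\C}{\mathbb C}
\newcommand{\OO}{\mathcal O}
\newcommand{\LL}{\mathcal L}
\newcommand{\PSH}{\operatorname{PSH}}
\newcommand{\re}{\operatorname{Re}}

\title[Short proofs of estimates near non-semipositive points]
{Short proofs of the estimates for the Lempert and Green functions near
non-semipositive boundary points}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
Edigarian and Nikolov have shown that, near a non-semipositive boundary point of
a bounded domain $D\subset\C^n$, the two-step Lempert function and the
pluricomplex Green function are comparable to an explicit quantity $H_D$, as is
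the Kobayashi distance. We give a short self-contained proof. One explicit circle
of quadratic discs yields all the upper bounds, and one plurisubharmonic
construction yields all the lower bounds. The same method gives their estimate of
order $\sqrt{H_D}$ for the usual Lempert function.
\end{abstract}
\maketitle

\section{Introduction and main results}

Let $D\subset\C^n$ be a domain and let $\D$ be the unit disc. Given
$h:D\times D\to[0,\infty)$, put $h^*:=\tanh h$ and
\[
 h^{(2)}(z,w):=\inf_{x\in D}\bigl(h(z,x)+h(x,w)\bigr).
\]
The Lempert function $l_D$ is the symmetric function determined by
\[
 l_D^*(z,w)=\inf\{|a|:\exists f\in\OO(\D,D),\ f(0)=z,\ f(a)=w\},
\]
and the Kobayashi pseudodistance $k_D$ is the largest pseudodistance below $l_D$.
The pluricomplex Green function with pole at $z$ is taken in its bounded form
\[
 g_D(z,w):=\sup u(w),
\]
where $u:D\to[0,1)$ ranges over the functions with $\log u\in\PSH(D)$ and
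$u(\zeta)=O(|\zeta-z|)$ as $\zeta\to z$. We call such $u$ \emph{admissible} for
the pole $z$. The Schwarz lemma for subharmonic functions and the subadditivity of
$\tanh$ give (see \cite{JP})
\begin{equation}\label{eq:chain}
 g_D\le l_D^*\le l_D,\qquad
 k_D^*\le (l_D^{(2)})^*\le (l_D^*)^{(2)}.
\end{equation}

Let $\delta$ be the signed distance to $\partial D$, positive in $D$. If
$\partial D$ is of class $C^{1,1}$, respectively $C^2$, near a point $p$, then so
is $\delta$; see \cite[Proposition~12]{NT2} and \cite{KP}. Its real gradient
$n_x$ at a point $x$ near $p$ is the inward unit normal at the boundary point
nearest to $x$. The complex normal component of $X\in\C^n$ at $x$ is
\[
 X_x:=\langle X,n_x\rangle,
\]
the Hermitian product being linear in $X$. For $z,w\in D$ near $p$, let
\[
 H_D(z,w):=\frac{|(z-w)_z|}{\sqrt{|(z-w)_z|}+\sqrt{\delta(z)}}+|z-w|.
\]
This is the scale introduced by Nikolov and Thomas \cite{NT2}, in the form given
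to it in \cite{EN}. The constants implicit in $\lesssim$, $\gtrsim$ and $\asymp$
depend only on $D$ and $p$. Note that $H_D(z,w)\lesssim|z-w|^{1/2}$.

A $C^2$-smooth point $p\in\partial D$ is \emph{non-semipositive} if the Levi form
at $p$ of a defining function, such as $-\delta$, is negative on some complex
tangent vector. In particular, $n\ge2$.

Infinitesimal invariant metrics near such points were estimated in
\cite{Krantz,FL,DNT}. Nikolov and Thomas treated the Lempert function and its
two-step version along a normal in \cite{NT1}, and proved $k_D\asymp H_D$ for
bounded $D$ in \cite[Theorems~8 and~9]{NT2}. Apart from this estimate of $k_D$,
the statements below are due to Edigarian and Nikolov \cite{EN}, whose numbering
we keep. Our contribution lies in the proofs.

\begin{theorem}\label{thm:two-step}
If $p$ is a non-semipositive boundary point of a domain $D\subset\C^n$, then
\[
 (l_D^*)^{(2)}(z,w)\lesssim H_D(z,w),\qquad z,w\in D\text{ near }p.
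\]
\end{theorem}

The next two theorems concern the Green function. The lower bound requires no
condition on the Levi form.

\begin{theorem}\label{thm:lower}
If $p$ is a $C^{1,1}$-smooth boundary point of a bounded domain $D\subset\C^n$,
then
\[
 \min\{g_D(z,w),k_D(z,w)\}\gtrsim H_D(z,w),\qquad z,w\in D\text{ near }p.
\]
\end{theorem}

\begin{theorem}\label{thm:upper}
If $p$ is a non-semipositive boundary point of a domain $D\subset\C^n$, then
\[
 g_D(z,w)\lesssim H_D(z,w),\qquad z,w\in D\text{ near }p.
\]
\end{theorem}

Since $H_D(z,w)\to0$ as $z,w\to p$, and $\tanh t\asymp t$ for small $t\ge0$, these
theorems and \eqref{eq:chain} have the following consequence.

\begin{corollary}
Near a non-semipositive boundary point of a bounded domain $D\subset\C^n$,
\[
 g_D\asymp(l_D^*)^{(2)}\asymp(l_D^{(2)})^*\asymp l_D^{(2)}
 \asymp k_D^*\asymp k_D\asymp H_D.
\]
\end{corollary}

The method also covers the estimate for a single disc, which is not needed for
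the results above.

\begin{theorem}\label{thm:holder}
If $p$ is a non-semipositive boundary point of a domain $D\subset\C^n$, then
\[
 l_D^*(z,w)\lesssim\sqrt{H_D(z,w)}\lesssim|z-w|^{1/4},
 \qquad z,w\in D\text{ near }p.
\]
\end{theorem}

We do not revisit the two complementary results of \cite{EN}, namely the estimate
along a normal (Proposition~5 there) and the qualitative bounds (Theorem~6 there).

\medskip
\noindent\textbf{Outline of the proofs.}
Section~\ref{sec:prelim} gives a criterion for a point
$x+\lambda V+\lambda^2A$ to lie in $D$. Quadratic discs in a negative Levi
direction are classical, and they are the basic tool of \cite{EN}. Here the vector
$A$ is fixed once and for all, and the criterion follows from the stability of
strong convexity under $C^2$-small perturbations. It is pointwise, so $V$ may
depend on $\lambda$ in any way.

In Section~\ref{sec:upper} we write down a disc centred at $w$, and discs centred
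at $z$ which meet it at every point of a circle of radius comparable to
$H_D(z,w)$. One point of the circle gives Theorem~\ref{thm:two-step}. The whole
circle gives Theorem~\ref{thm:upper}, by the maximum principle. Two intersecting
discs were used in \cite[Proposition~7]{NT1} and \cite[Section~6]{EN}. The passage
from a circle to its centre occurs in \cite[Sections~8 and~10]{EN} and, in
infinitesimal form, in \cite[Proposition~5]{DNT}. The gain is that one formula,
valid in $D$ itself for all $z,w$ near $p$, serves both purposes. The model domains, their
transition estimates, the division into regimes and the Poletsky formula of
\cite[Sections~8--10]{EN} are no longer needed.

Section~\ref{sec:holder} uses a two-point Hermite perturbation, as
\cite[Section~5]{EN} does. The criterion replaces the Taylor estimates made there.

In Section~\ref{sec:lower} we glue plurisubharmonic functions in the manner of
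\cite{FL} and \cite[Section~7]{EN}. We arrange that the resulting minorant of $g_D$
is a distance on all of $D$. It is then automatically a minorant of $k_D$, which
replaces the study of curves in \cite{NT2}.

\section{Local preliminaries}\label{sec:prelim}

For a $C^{1,1}$-smooth point $p\in\partial D$, fix a small open ball $W$ centred at
$p$ and a constant $C_0$ such that, for $x,y\in W$,
\begin{equation}\label{eq:taylor}
 \begin{gathered}
 |n_x-n_y|\le C_0|x-y|,\\
 |\delta(y)-\delta(x)-\re(y-x)_x|\le C_0|x-y|^2.
 \end{gathered}
\end{equation}
Until the end of Section~\ref{sec:holder}, $p$ is non-semipositive and
$\delta\in C^2(W)$.

\begin{lemma}\label{lem:criterion}
There are $v,A\in\C^n$ with $v_p=0$, $|v|\le1$, and $\varepsilon\in(0,1)$ such that
\[
 x+\lambda V+\lambda^2A\in D
\]
whenever $x\in D$, $|x-p|\le\varepsilon$, $|\lambda|\le2$, and $V\in\C^n$ satisfies
\begin{equation}\label{eq:criterion}
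 |V-v|\le\varepsilon,\qquad
 |V_x|\le\varepsilon\bigl(|\lambda|+\sqrt{\delta(x)}\bigr).
\end{equation}
\end{lemma}

\begin{proof}
Write
\[
 \delta(p+Z)=\re Z_p+\re S(Z)+\LL(Z)+o(|Z|^2),
\]
where $S$ is a complex quadratic form and $\LL$ is a Hermitian form. By assumption
there is a unit vector $v$ with $v_p=0$ and $\LL(v)>0$. Put $A:=-S(v)n_p$ and
\[
 \varphi_{x,V}(\lambda):=\delta(x+\lambda V+\lambda^2A).
\]
Then $\varphi_{p,v}(\lambda)=\LL(v)|\lambda|^2+o(|\lambda|^2)$, so the real Hessian
of $\varphi_{p,v}$ is positive definite near $0$. Replacing $(v,A)$ by
$(tv,t^2A)$ with a small $t>0$, we may assume that this holds for $|\lambda|\le2$,
and that $p+\lambda v+\lambda^2A\in W$ for these $\lambda$.

By continuity and compactness, there are $c,\varepsilon\in(0,1)$ such that, for
$|x-p|\le\varepsilon$, $|V-v|\le\varepsilon$ and $|\lambda|\le2$, the point
$x+\lambda V+\lambda^2A$ lies in $W$ and the real Hessian of $\varphi_{x,V}$ at
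$\lambda$ is at least $2c$ times the identity. Decrease $\varepsilon$ so that
$\varepsilon^2<4(c-\varepsilon)$. Under the hypotheses of the lemma, Taylor's
formula gives
\begin{align*}
 \varphi_{x,V}(\lambda)
 &\ge\delta(x)+\re(\lambda V_x)+c|\lambda|^2\\
 &\ge\delta(x)-\varepsilon|\lambda|\sqrt{\delta(x)}+(c-\varepsilon)|\lambda|^2>0.
 \qedhere
\end{align*}
\end{proof}

For distinct $z,w\in D$ near $p$, we use the notation
\[
 X:=w-z,\qquad Y:=v-v_wn_w,\qquad \tau:=H_D(z,w),\qquad d:=\delta(z).
\]
Thus $Y_w=0$ and $|Y|\le1$, while $Y\to v$ and $\tau\to0$ as $z,w\to p$. Moreover,
\begin{equation}\label{eq:data}
 |X|\le\tau,\qquad |Y_z|\le C_0\tau,\qquad |X_z|\le\tau(\tau+2\sqrt d).
\end{equation}
The first inequality is clear, and the second follows from
$Y_z=\langle Y,n_z-n_w\rangle$. For the third, as in \cite[Lemma~9]{EN}, the
definition of $H_D$ gives
\[
 |X_z|\le\tau\sqrt{|X_z|}+\tau\sqrt d
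 \le\tfrac12|X_z|+\tfrac12\tau^2+\tau\sqrt d.
\]

\section{Proof of Theorems~\ref{thm:two-step} and~\ref{thm:upper}}
\label{sec:upper}

Put $M:=4(C_0+2)/\varepsilon$ and $r:=M\tau$. Let $z\ne w$ be within distance
$\varepsilon$ of $p$, and so close to $p$ that $r<1$ and $|Y-v|\le\varepsilon/4$.
Since $Y_w=0$, Lemma~\ref{lem:criterion} shows that
\[
 f(\lambda):=w+\lambda Y+\lambda^2A
\]
maps $\D$ into $D$. We claim that
\begin{equation}\label{eq:circle}
 l_D^*(z,f(a))\le r\qquad\text{for every }a\in\C\text{ with }|a|=r.
\end{equation}

Fix such an $a$. Then $f(a)=z+aU+a^2A$, where $U:=Y+X/a$. By \eqref{eq:data},
\[
 |U-v|\le\frac\varepsilon4+\frac1M\le\frac\varepsilon2,\qquad
 |U_z|\le C_0\tau+\frac{\tau+2\sqrt d}{M}\le\frac\varepsilon4(r+\sqrt d).
\]
Write $U_z=\beta(r+\sqrt d)$, so that $|\beta|\le\varepsilon/4$, and define
\[
 V(\lambda):=U+\beta\frac ra(\lambda-a)n_z,\qquad
 F(\lambda):=z+\lambda V(\lambda)+\lambda^2A.
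\]
For $\lambda\in\D$ we have
\[
 |V(\lambda)-v|\le\frac\varepsilon2+2|\beta|\le\varepsilon,\qquad
 V(\lambda)_z=\beta\Bigl(\frac ra\lambda+\sqrt d\Bigr).
\]
Hence $V(\lambda)$ satisfies \eqref{eq:criterion} with $x=z$, and
$F(\D)\subset D$. As $F(0)=z$ and $F(a)=f(a)$, the claim follows.

Taking $a=r$ in \eqref{eq:circle}, we obtain
\[
 (l_D^*)^{(2)}(z,w)\le l_D^*(z,f(r))+l_D^*(f(r),f(0))\le2r=2MH_D(z,w),
\]
which is Theorem~\ref{thm:two-step}.

If $u$ is admissible for the pole $z$, then $u\circ f$ is subharmonic on $\D$. By
\eqref{eq:chain} and \eqref{eq:circle}, it is at most $r$ on the circle $|a|=r$.
The maximum principle gives $u(w)=u(f(0))\le r$. Therefore
\[
 g_D(z,w)\le MH_D(z,w),
\]
which is Theorem~\ref{thm:upper}.\qed

\section{Proof of Theorem~\ref{thm:holder}}\label{sec:holder}

We first put \eqref{eq:data} in a symmetric form:
\begin{equation}\label{eq:sym}
 |X|\le\tau,\quad |Y_x|\lesssim\tau,\quad
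 |X_x|\lesssim\tau\bigl(\tau+\sqrt{\delta(x)}\bigr),\qquad x\in\{z,w\}.
\end{equation}
Only the bound for $X_w$ needs an argument. By \eqref{eq:taylor},
$d\le\delta(w)+|X_z|+C_0\tau^2$, and so
\[
 |X_z|\le\tau\bigl(\sqrt{|X_z|}+\sqrt d\bigr)
 \le\tau\bigl(2\sqrt{|X_z|}+\sqrt{\delta(w)}+\sqrt{C_0}\,\tau\bigr).
\]
It remains to use $2\tau\sqrt{|X_z|}\le\frac12|X_z|+2\tau^2$ and
$|X_w|\le|X_z|+C_0\tau^2$.

Let $M\ge1$ now be a constant to be chosen; the implicit constants below do not
depend on it. Take $z,w$ so close to $p$ that $r:=M\tau<1$, and put
$\alpha:=\sqrt r$. By \eqref{eq:sym},
\[
 \Bigl(Y+\frac X{4r}\Bigr)_w=\beta^+\bigl(r+\sqrt{\delta(w)}\bigr),\qquad
 \Bigl(Y-\frac X{4r}\Bigr)_z=\beta^-\bigl(r+\sqrt{\delta(z)}\bigr)
\]
with $|\beta^\pm|\lesssim1/M$. Let $B:\C\to\C^n$ be the complex affine map with
\[
 B(\alpha)=-r\beta^+n_w,\qquad B(-\alpha)=-r\beta^-n_z.
\]
Then $|B'|\lesssim\alpha/M$, and $|B|\lesssim1/M$ on $\D$. For $\zeta\in\D$, put
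$\lambda:=\zeta^2-r$, so that $|\lambda|\le2$, and
\[
 F(\zeta):=\frac{z+w}2+\frac{\zeta}{2\alpha}X+\lambda\bigl(Y+B(\zeta)\bigr)
 +\lambda^2A.
\]
Thus $F(-\alpha)=z$ and $F(\alpha)=w$.

Suppose that $\re\zeta\ge0$ and let $q:=(\zeta-\alpha)/(\zeta+\alpha)$. Then
\[
 F(\zeta)=w+\lambda V+\lambda^2A,\qquad V:=Y+B(\zeta)+(1-q)\frac X{4r},
\]
and the choice of $B(\alpha)$ gives
\[
 V_w=\beta^+\sqrt{\delta(w)}+(\zeta-\alpha)(B')_w-q\frac{X_w}{4r}.
\]
We have $|q|\le1$. Since $|\zeta+\alpha|\ge\alpha$, we also have
$\alpha|\zeta-\alpha|\le|\lambda|$ and $\tau|q|\le r|q|\le|\lambda|$. Hence, by
\eqref{eq:sym},
\[
 |V-Y|\lesssim\frac1M,\qquad
 |V_w|\lesssim\frac{|\lambda|+\sqrt{\delta(w)}}M.
\]
Fix $M$ large. For $z,w$ close enough to $p$, Lemma~\ref{lem:criterion} with $x=w$
then yields $F(\zeta)\in D$.

The substitution $(z,w,X,\zeta)\mapsto(w,z,-X,-\zeta)$, with $Y$ and $\tau$
unchanged, preserves both \eqref{eq:sym} and the construction. So the same
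argument applies when $\re\zeta\le0$. Consequently $F(\D)\subset D$, and
\[
 l_D^*(z,w)\le\frac{2\alpha}{1+\alpha^2}\le2\sqrt{MH_D(z,w)},
\]
as required.\qed

\section{Proof of Theorem~\ref{thm:lower}}\label{sec:lower}

Now $D$ is bounded and $p$ is only $C^{1,1}$-smooth. Fix $z\in D$ in the ball
concentric with $W$ and of half its radius; no constant below depends on $z$. For
$\zeta\in D$, put
\[
 L(\zeta):=(z-\zeta)_z,\qquad
 \psi(\zeta):=\bigl(\delta(z)+|L(\zeta)|+|\zeta-z|^2\bigr)^{1/2}.
\]
There is a constant $C_1>0$ such that
\begin{equation}\label{eq:support}
 \re L(\zeta)\le\delta(z)+C_1|\zeta-z|^2,\qquad\zeta\in D.
\end{equation}
For $\zeta\in W$ this follows from \eqref{eq:taylor} and $\delta(\zeta)>0$. For
$\zeta\notin W$ it holds because $|L(\zeta)|\le|\zeta-z|$ and $|\zeta-z|$ is
bounded away from zero.

Consider the distance
\[
 m(x,y):=|x-y|+|\psi(x)-\psi(y)|,\qquad x,y\in D.
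\]
With $N:=|L(w)|$, we have
\[
 \psi(w)-\psi(z)\ge\sqrt{\delta(z)+N}-\sqrt{\delta(z)}
 \ge\frac N{\sqrt N+2\sqrt{\delta(z)}},
\]
so $m(z,w)\ge H_D(z,w)/2$. It therefore suffices to show that
\begin{equation}\label{eq:minorant}
 m\lesssim g_D\quad\text{on }D\times D.
\end{equation}
Indeed, \eqref{eq:minorant} and \eqref{eq:chain} give $m\lesssim l_D$, and then
$m\lesssim k_D$ by the definition of $k_D$.

Fix $x,y\in D$ and put $R:=\psi(x)+\psi(y)$ and $\ell:=L-L(x)$. Then
\[
 |x-y|\le|x-z|+|y-z|<R,\qquad |\ell(y)|\le R^2,
\]
and
\begin{equation}\label{eq:psi}
 |\psi(x)-\psi(y)|=\frac{|\psi(x)^2-\psi(y)^2|}R\le\frac{|\ell(y)|}R+|x-y|.
\end{equation}
If $\zeta\in D$ and $|\zeta-x|\le R$, then $|\zeta-z|\le2R$, and
\eqref{eq:support} gives
\[
 \re\ell(\zeta)\le\delta(z)+|L(x)|+4C_1R^2<KR^2,\qquad K:=1+4C_1.
\]
Thus $h:=\ell/(2KR^2-\ell)$ is holomorphic near such points and satisfies $|h|<1$
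there. Define $u$ on $D$ by
\[
 u(\zeta):=
 \begin{cases}
 \max\{|\zeta-x|,\,R|h(\zeta)|\},&|\zeta-x|\le R,\\
 |\zeta-x|,&|\zeta-x|>R.
 \end{cases}
\]
Near each point of $D$ on the sphere $|\zeta-x|=R$ we have $u(\zeta)=|\zeta-x|$,
so $\log u\in\PSH(D)$. Since $h(x)=0$, we have $u(\zeta)=O(|\zeta-x|)$. Since $D$
is bounded, $u<C_2$ for a constant $C_2$ depending only on its diameter. Hence
$u/C_2$ is admissible for the pole $x$, and
\[
 C_2\,g_D(x,y)\ge u(y)\ge\max\Bigl\{|x-y|,\frac{|\ell(y)|}{(2K+1)R}\Bigr\}.
\]
In view of \eqref{eq:psi}, this is \eqref{eq:minorant}.\qed

\end{document}
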